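\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\nontriv}{\mathrm{nontriv.}}
\newcommand{\Avg}{\mathop{\mathrm{Avg}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\DeclareRobustCommand{\pmods}[1]{\ (\mathrm{mod}\ #1)}
\let\phi\varphi

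\title{Lines on a quadric in arithmetic statistics.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{Abstract.}

\begin{abstract}
We give a short proof of Alp\"oge's theorem on the average size of the $2$-Selmer groups of the curves $y^2=x^3+B^k$, with full details for every $k$.

The Hessian reduces the four families with $3\nmid k$ to a single count of binary quartic forms on the quadric $I=0$. The main term of this count needs only the bound for a quadratic Gauss sum. The cusp and the large primes are both controlled by covering the quadric with lattices of rank two. Neither the delta symbol method nor the geometric sieve for quadrics is used.
\end{abstract}

\section{Introduction.}

A $2$-Selmer element of the curve $E_B: y^2=x^3+B$ is an orbit of binary quartic forms whose quadratic invariant vanishes. To average over $B$ one must therefore count orbits on a quadric. Ruth \cite{Ruth} did this by bringing the circle method into Bhargava's counting method. Alp\"oge \cite{Alpoge} simplified Ruth's argument and determined the average in each of the families $E_{B^k}$, in detail for $k\equiv 1\pmods{6}$ and in outline otherwise. The cases $k\equiv 2,4\pmods{6}$ are worked out, in greater generality, by Alp\"oge, Bhargava, and Shnidman \cite{ABS}.

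These proofs have three substantial inputs beyond classical $2$-descent. The first is Heath-Brown's delta symbol method \cite{HB}, used to obtain a power saving which persists some way up the cusp. The second is the geometric sieve for quadrics of Browning and Heath-Brown \cite{BHB}, used for the lower bound. The third, needed for $k\equiv 2\pmods{3}$, is the Bhargava--Ho parametrization by pairs of binary cubic forms \cite{BH}, which brings with it a second quadric, a second cusp, and a second uniformity estimate.

Our aim is to do without all three. Apart from textbook material we quote only the dictionary between binary quartics and $2$-descent (Proposition \ref{dictionary}) and the Tamagawa number of $\PGL_2$. Every counting estimate is proved here. In exchange we get no power saving in the orbit count, and we use the geometry of this particular quadric.

\subsection{Main theorem.}

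\begin{thm}[{\cite[Theorem 1.1]{Alpoge}}]\label{main}
Let $k\in\Z$, and let $\cB\subseteq\Z-\{0\}$ be defined by congruence conditions and have positive density. Then
$$\limsup_{X\to\infty}\ \Avg_{B\in\cB:\,|B|\leq X}\#\Sel_2(E_{B^k}/\Q)\leq\begin{cases}3& k\not\equiv 0\pmods{3},\\ 2& k\equiv 0\pmods{6},\\ \infty& k\equiv 3\pmods{6}.\end{cases}$$
If $\cB$ is defined by finitely many congruence conditions, the average tends to the right-hand side.
\end{thm}

A set is defined by finitely many congruence conditions, or \emph{periodic} for short, if membership depends only on the sign of $B$ and on its class modulo a fixed integer. In general the elements of $\cB$ of each sign are cut out by conditions $B\in\cB_p$ with $\cB_p\subseteq\Z_p$ open. As in the first step of the proof in \cite[Section 4.2]{Alpoge}, their density is understood to equal the product of the measures of their $p$-adic closures.\footnote{Some such convention is necessary. Any set of positive integers can be cut out by deleting at most one point from each $\Z_p$, and the inequality fails for arbitrary sets of positive density. Indeed, let $3\nmid k$ and divide $\Z^+$ into intervals whose relative lengths tend to $0$ so slowly that the averages on them tend to $3$. Keep the quarter of each interval with the largest Selmer groups. Either all the groups kept have order at least $4$, or all those discarded have order at most $2$. So the resulting set, of density $\frac14$, has average at least $4-o(1)$.} We use only the consequence that $\cB$ lies in periodic sets whose densities are arbitrarily close to its own.

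When $3\nmid k$ we also prove that the average tends to $3$ if $\cB$ is \emph{large}, meaning that each $\cB_p$ has boundary of measure zero and that $\cB_p\supseteq\Z_p-p^2\Z_p$ for all but finitely many $p$.

\subsection{Main technique.}

Suppose $3\nmid k$. Write $F=ax^4+bx^3y+cx^2y^2+dxy^3+ey^4$, so that the quadric is
$$I(F)=12ae-3bd+c^2=0.$$
If $z^2=F$ is a $2$-covering of $E_B$ and $H$ is the suitably scaled Hessian, then $F$, $H(F)$, $BF$, $BH(F)$ give $2$-coverings of $E_B$, $E_{B^2}$, $E_{B^4}$, $E_{B^5}$. Since $H(H(F))=BF$, all four Selmer groups are described by the same forms, and only the local conditions differ.

Bhargava's method expresses the number of orbits with $|B|\asymp N^3$ as an integral, against $t^{-2}\dd t$, of the number of zeros of $I$ in a region of the shape
$$\|F\|_t:=\max\left(t^2|a|,\ t|b|,\ |c|,\ t^{-1}|d|,\ t^{-2}|e|\right)\ll N.$$
We let $N\to\infty$ by dominated convergence. Thus the asymptotic count is needed only in a fixed region, and with no error term. For this we fix $a$ and read $I=0$ as a congruence modulo $12a$. The modulus is no longer than the ranges of $b,c,d$, so complete Gauss sums suffice.

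For this plan to work the upper bounds must not lose a factor $N^\eps$, as both the divisor bound of \cite{Alpoge} and the sieve of \cite{BHB} do. Our main observation is that such bounds come from the lines on the quadric. The equation $I=0$ is a Pl\"ucker relation, so an integral zero of size $N$ is a wedge $v\wedge w$ of two binary cubics with $v$ of size $O(N^{1/2})$. There are $O(N^2)$ choices of $v$, and each confines $F$ to a lattice of rank two, which typically has about $N$ points in the region. This gives the bound in the cusp. It also gives the sieve: if $F$ is a multiple of a fourth power modulo $p$, then $p$ divides the discriminant of $v$, and $F$ lies in a sublattice of index $p$.

\section{Acknowledgments.}

The framework is not new. Averaging over fundamental domains is due to Bhargava \cite{Bhargava}; its weighted form on the quadric and the separation of ``bulk'' from ``tail'' follow \cite{Ruth,Alpoge}. The weights $1/m_p$ and the use of the Tamagawa number come from Bhargava and Shankar \cite{BS} (see also \cite{Poonen}), and the factorization of the measure on the quadric is as in \cite{ABS}. The move in Lemma \ref{local}(3), which trades a square factor of $B$ for a condition modulo $p$, is that of \cite{BS} and \cite[Section 4.3]{Alpoge}.

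Both \cite{Alpoge} and \cite{ABS} exploit the fact that different families have isomorphic $2$-torsion. That the Hessian relates the coverings of such curves is classical; see Fisher \cite{Fisher}. The relation between binary quartics and lines in $\P^3$ is also classical; see e.g.\ \cite{KPP}. Fixing one variable of a hyperbolic plane to obtain a congruence is an old device, used also in \cite{BHB}. Handling large primes by making them divide a fixed nonzero integer is Ekedahl's idea \cite{Ekedahl}. Section \ref{easy} spells out the Tamagawa ratio argument indicated in \cite{Alpoge}; see Koymans and Smith \cite{KS} for its history and for far more general results.

\section{Bhargava's counting method on the quadric.}

Let $V$ be the space of binary quartic forms. Let $G:=\PGL_2$ act by $(gF)(x,y):=(\det g)^{-2}F((x,y)g)$, and let $\Gamma:=G(\Z)$. A subscript $F$ on a group denotes a stabilizer. The invariants are $I$ and
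$$J(F):=72ace+9bcd-27ad^2-27b^2e-2c^3,$$
and the discriminant is $(4I^3-J^2)/27$. Put $B(F):=-J(F)/27$. For a domain $R$ of characteristic zero let
$$Y(R):=\{F\in V(R): I(F)=0,\ J(F)\neq 0\},$$
and let $Y_B(R)$ be the subset with $B(F)=B$. A form over a field $K$ is \emph{soluble} if the genus one curve $z^2=F(x,y)$ has a $K$-point. The superscript $\nontriv$ restricts to forms with no root in $\P^1(\Q)$; these have $a\neq 0$.

The following goes back to Birch and Swinnerton-Dyer \cite{BSD}; see \cite[Section 3.1]{BS}.

\begin{prop}\label{dictionary}
Let $K$ be a field of characteristic zero and let $B\in K^\times$.
\begin{enumerate}
\item The forms in $Y_B(K)$ with a root in $\P^1(K)$ make up one $G(K)$-orbit, that of $x^3y+By^4$. Every $F\in Y_B(K)$ has $G(K)_F\cong E_B(K)[2]$.
\item The soluble orbits in $Y_B(K)$ are in bijection with $E_B(K)/2E_B(K)$. Zero corresponds to the orbit in \textup{(1)}, and the class of $(\xi,\eta)$ to the orbit of $\frac14x^4-\frac32\xi x^2y^2+2\eta xy^3-\frac34\xi^2y^4$.
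\item For $K=\Q$, the orbits soluble over every completion are in bijection with $\Sel_2(E_B/\Q)$, and zero corresponds to the orbit in \textup{(1)}.
\end{enumerate}
\end{prop}

We first fix measures. Let $\omega$ be the Gelfand--Leray form of $I$ on $Y$, given by $\dd a\,\dd b\,\dd c\,\dd d/(12a)$ where $a\neq 0$. It is $G$-invariant and homogeneous of degree $3$. Pulling $\omega/\dd B$ back along $g\mapsto gF$ gives a nonzero invariant form $\dd g$ on $G$. This is unchanged if $F$ is translated by $G$, which is unimodular, or scaled, since $B$ also has degree $3$. As $G\times\mathbb{G}_m$ is geometrically transitive on $Y$, the form $\dd g$ is independent of $F$ and defined over $\Q$. We use the same symbols for the associated measures. By Fubini, for $K=\R$ or $\Q_p$ and $f\geq 0$,
\begin{equation}\label{fubini}
\int_{Y(K)}f\,\omega=\int_{K^\times}\sum_{F\in G(K)\backslash Y_B(K)}\frac{1}{\#G(K)_F}\int_{G(K)}f(g^{-1}F)\,\dd g\,\dd B.
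\end{equation}
Put $\gamma_p:=\vol(G(\Z_p))$, which is $1-p^{-2}$ for large $p$. The Tamagawa number of $G$ is $2$ \cite{Weil}; that is,
\begin{equation}\label{tamagawa}
\vol(\Gamma\backslash G(\R))\cdot\prod_p\gamma_p=2.
\end{equation}

Next we average. Let $D$ be one of the two intervals $\pm(\frac12,1]$. For a $\Gamma$-invariant function $f:Y(\Z)\to[0,1]$ put
$$\cN(f,X):=\sum_{F\in\Gamma\backslash Y(\Z)^\nontriv:\ B(F)\in XD}\frac{f(F)}{\#\Gamma_F}.$$
A form in $Y(\R)$ has negative discriminant, hence a real root. So $Y_1(\R)$ is one orbit, with stabilizers of order $2$. Choose $\alpha\geq 0$ in $C_c(Y_1(\R))$ with $\int_{G(\R)}\alpha(g^{-1}F)\,\dd g=1$ for $F\in Y_1(\R)$, and let
$$\phi(F):=\mathbf{1}_D(B(F))\cdot\alpha\left(B(F)^{-1/3}F\right).$$
Then $\phi$ has compact support in $Y(\R)$, and $\int\phi\,\omega=\frac14$ by \eqref{fubini}. Unfolding one $\Gamma$-orbit at a time gives, with $N:=X^{1/3}$,
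\begin{equation}\label{averaging}
\frac{\cN(f,X)}{X}=\int_{\Gamma\backslash G(\R)}\frac{1}{N^3}\sum_{F\in Y(\Z)^\nontriv}f(F)\,\phi\left(\frac{g^{-1}F}{N}\right)\dd g.
\end{equation}
In Gauss's fundamental domain we have $g=\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)\diag(t^{-1/2},t^{1/2})\,\rho$ with $|u|\leq\frac12$, $t\geq\frac{\sqrt3}{2}$, and $\rho\in\SO_2(\R)$, and $\dd g$ is a multiple of $t^{-2}\,\dd t\,\dd u\,\dd\rho$. Such a $g$ is $\diag(t^{-1/2},t^{1/2})$ times an element of a fixed compact set. Hence the forms contributing to \eqref{averaging} have $\|F\|_t\ll N$.

Finally we compare integral and rational orbits. Given a $G(\Z_p)$-invariant function $f_p:Y(\Z_p)\to[0,1]$, extend it by zero to $Y(\Q_p)$ and put
$$\widetilde{f}_p(F):=\sum_{g\in G(\Q_p)/G(\Z_p)}f_p(g^{-1}F).$$
When $f_p=1$ we write $m_p(F)$ for this sum; it counts the cosets for which $g^{-1}F$ is integral. Let $f=\prod_pf_p$ with almost all $f_p=1$. The set $G(\Q)/\Gamma$ is the restricted product of the $G(\Q_p)/G(\Z_p)$. Splitting it into orbits of $G(\Q)_F$ gives, for $F\in Y(\Q)$,
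\begin{equation}\label{global}
\sum_{F'\in\Gamma\backslash(G(\Q)F\,\cap\,V(\Z))}\frac{f(F')}{\#\Gamma_{F'}}=\frac{\prod_p\widetilde{f}_p(F)}{\#G(\Q)_F}.
\end{equation}
In the same notation \eqref{fubini} reads
\begin{equation}\label{mass}
\int_{Y(\Z_p)}f_p\,\omega=\gamma_p\int_{\Q_p^\times}\sum_{F\in G(\Q_p)\backslash Y_B(\Q_p)}\frac{\widetilde{f}_p(F)}{\#G(\Q_p)_F}\,\dd B.
\end{equation}

\section{Proof of Theorem \ref{main} for $k\not\equiv 0\pmods{3}$.}

Only the class of $k$ modulo $6$ matters, so we assume that $k\in\{1,2,4,5\}$.

\subsection{Reduction to point counting.}

Let $H(F):=\frac{1}{36}(F_{xy}^2-F_{xx}F_{yy})$, and let
$$\Psi(F):=\begin{cases}B(F)^j\cdot F& k=3j+1,\\ B(F)^j\cdot H(F)& k=3j+2.\end{cases}$$
The maps $H$ and $\Psi$ commute with $G$, and $\Psi$ is homogeneous of degree $k$.

\begin{lem}\label{hessian}
Let $K$ have characteristic zero and let $B\in K^\times$. Then $\Psi$ is a bijection $Y_B(K)\to Y_{B^k}(K)$, and $F$ has a root in $\P^1(K)$ if and only if $\Psi(F)$ does. If $p\geq 5$ and $B\in\Z_p^\times$, it restricts to a bijection $Y_B(\Z_p)\to Y_{B^k}(\Z_p)$.
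\end{lem}

\begin{proof}
For $F=x^3y+By^4$ we compute that $H(F)=\frac14x^4-2Bxy^3$. This form has a root and lies in $Y_{B^2}(K)$, and $H(H(F))=BF$. Since $Y_B(\overline{K})$ is one orbit, $H$ maps $Y_B$ to $Y_{B^2}$ and $H\circ H$ is multiplication by $B$ on all of $Y_B$. So $\Psi$ has inverse $F'\mapsto B^{-j}F'$ in the first case and $F'\mapsto B^{-2j-1}H(F')$ in the second. The claim about roots follows from Proposition \ref{dictionary}(1).
\end{proof}

Call $F$ \emph{$k$-soluble} if $\Psi(F)$ is soluble. Over $\R$ this is automatic. So the nonzero elements of $\Sel_2(E_{B^k}/\Q)$ correspond to the orbits in $Y_B(\Q)^\nontriv$ which are $k$-soluble over every $\Q_p$. Moreover, for $B\in\Q_p^\times$,
\begin{equation}\label{euler}
\sum_{F\in G(\Q_p)\backslash Y_B(\Q_p):\ k\text{-soluble}}\frac{1}{\#G(\Q_p)_F}=\frac{\#\left(E_{B^k}(\Q_p)/2E_{B^k}(\Q_p)\right)}{\#E_{B^k}(\Q_p)[2]}=|2|_p^{-1},
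\end{equation}
because $E_{B^k}(\Q_p)$ has a subgroup of finite index isomorphic to $\Z_p$.

We now turn to integrality. For $p\geq 5$, call $F\in V(\Z_p)$ \emph{degenerate at $p$} if its reduction is a scalar multiple, possibly zero, of the fourth power of a linear form. Let $m_p^{\deg}(F)$ count the cosets $gG(\Z_p)$ for which $g^{-1}F$ is integral and degenerate.

\begin{lem}\label{local}
There is a positive integer $\kappa$, with no prime factor exceeding $3$, such that the following hold for all primes $p$, all $0\neq B\in\kappa^6\Z_p$, and all $F\in Y_B(\Q_p)$.
\begin{enumerate}
\item $m_p(F)$ is finite, and it is positive if $F$ is $k$-soluble.
\item If $p\geq 5$ and $p^2\nmid B$, then $m_p(F)$ is $1$ if $F$ is $k$-soluble and $0$ if not.
\item If $p\geq 5$ and $p^2\mid B$, then $m_p(F)\leq 5\,m_p^{\deg}(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with two remarks. First,
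\begin{equation}\label{torus}
\diag(p^n,1)\cdot(a,b,c,d,e)=(p^{2n}a,\ p^nb,\ c,\ p^{-n}d,\ p^{-2n}e).
\end{equation}
If both forms lie in $Y(\Z_p)$ and $n\geq 1$, then $p^n\mid d$, $p^{2n}\mid e$, and $p^n\mid c^2$, whence $p^{n+1}\mid J$. By the theory of elementary divisors, $m_p(F)$ is therefore finite, and it is at most $1$ if $p^2\nmid J(F)$.

Second, let $p\geq 5$ and suppose that $F\in Y(\Z_p)$ has $p\mid J(F)$. If $F$ is degenerate we may assume that $p\mid b,c,d,e$, and so $p^2\mid J(F)$. If not, move a multiple root of the reduction to $(0:1)$ over $\overline{\F}_p$. Then $d=e=0$, and $I=0$ forces $c=0$. So the reduction has a triple root and a simple root, both necessarily rational, and $F$ has a root in $\P^1(\Q_p)$ by Hensel's lemma.

(1) Let $p\leq 3$. Write $B=\lambda^6B_0$ with $B_0$ in a fixed finite set of representatives of $\Q_p^\times/\Q_p^{\times 6}$. Each $Y_{B_0}(\Q_p)$ has finitely many $k$-soluble orbits, and multiplying by $\lambda^2$ gives those of $Y_B(\Q_p)$. So these have integral representatives once $v_p(B)$ is large enough. This defines $\kappa$.

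Let $p\geq 5$ and $p\nmid B$. The nonintegral points of $E_{B^k}(\Q_p)$ form a pro-$p$ group, so they are divisible by $2$. By Proposition \ref{dictionary}(2), a soluble $\Psi(F)$ is therefore equivalent to an integral form. By Lemma \ref{hessian}, so is $F$.

Let $p\geq 5$ and $p\mid B$, and suppose that $m_p(F)=0$. Choose $F$ in its orbit so that $F_1:=p^nF$ is integral with $n\geq 1$ least. Then $F_1$ is primitive and $p^4\mid J(F_1)$. It has no root, as otherwise $F$ would be equivalent to $x^3y+By^4$. So $F_1$ is degenerate, and we may assume that $F_1\equiv ax^4\pmods{p}$ with $a$ a unit. Translating $x$, we may also assume that $b=0$. Then
$$12ae=-c^2,\qquad J(F_1)=-8c^3-27ad^2.$$
If $v_p(c)=1$, the two terms of $J(F_1)$ have different valuations and $v_p(J(F_1))\leq 3$. Hence $p^2\mid c$, and then $p^2\mid d$ and $p^4\mid e$. By \eqref{torus}, $\diag(p,1)F_1$ is divisible by $p$, contrary to the choice of $n$.

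(2) It remains to show that an integral $F$ is $k$-soluble. If $p\nmid B$, the curve $z^2=\Psi(F)$ has smooth reduction, so it has a point by Hasse's bound and Hensel's lemma. If $v_p(B)=1$, then $F$ has a root by the second remark, and so does $\Psi(F)$.

(3) Suppose that $F$ is integral and not degenerate. Using $G(\Z_p)$, put the root given by Hensel's lemma at $(1:0)$ and the triple root of the reduction at $(0:1)$. Then $a=0$, $b$ is a unit, and $p\mid c,d,e$. From $3bd=c^2$ we get $p^2\mid d$, and from $J\equiv-27b^2e\pmods{p^2}$ we get $p^2\mid e$. Thus $\diag(p,1)F$ is integral and degenerate.

This assigns a degenerate coset to every nondegenerate one. Identify $gG(\Z_p)$ with the lattice $\Z_p^2g^{-1}$ up to scaling. We have then passed from $L=\langle z_1,z_2\rangle$ to $L'=\langle pz_1,z_2\rangle$, where $\Q_pz_1$ is a root of the form. Since $pL=pL'+(L'\cap\Q_pz_1)$ and there are at most four roots, the assignment is at most four-to-one.
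\end{proof}

The analytic content of the proof is in the next three lemmas.

\begin{lem}[The tail estimate]\label{tail}
Let $N>0$ and $t\geq\frac12$. The number of $F\in Y(\Z)$ with $a\neq 0$ and $\|F\|_t\leq N$ is $O(N^3t^{1/2})$.
\end{lem}

\begin{lem}[The uniformity estimate]\label{uniformity}
Let $N>0$ and $M\geq 3$. The number of $F\in Y(\Z)$ with $a\neq 0$ and $\|F\|_1\leq N$ which are degenerate at some prime $p>M$ is $O(N^3/M+N^{5/2})$.
\end{lem}

\begin{lem}[The bulk estimate]\label{bulk}
We have $\sigma_p:=\int_{Y(\Z_p)}\omega=1+O(p^{-3/2})$. Let $\psi:Y(\R)\to\R_{\geq 0}$ be bounded, compactly supported, and continuous almost everywhere. Let $f_p:Y(\Z_p)\to[0,1]$ be locally constant, with $f_p=1$ for almost all $p$. Then
$$\lim_{N\to\infty}\frac{1}{N^3}\sum_{F\in Y(\Z)}\psi\left(\frac{F}{N}\right)\prod_pf_p(F)=\int_{Y(\R)}\psi\,\omega\cdot\prod_p\int_{Y(\Z_p)}f_p\,\omega.$$
\end{lem}

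\subsection{Passing to the limit.}

We deduce the theorem before proving these lemmas. Note that $G(\Z_p)\times\Z_p^{\times 2}$ acts on $Y(\Q_p)$ with open orbits. Hence $m_p$, $k$-solubility, and the existence of a root are all locally constant. Let $\delta_M$ be the indicator function of the forms degenerate at some prime $p>M$.

\begin{lem}\label{count}
Let $f=\prod_pf_p$, where the $f_p$ are $G(\Z_p)$-invariant and as in Lemma \ref{bulk}. Then
$$\lim_{X\to\infty}\frac{\cN(f,X)}{X}=\frac12\prod_p\frac{1}{\gamma_p}\int_{Y(\Z_p)}f_p\,\omega.$$
Moreover $\eps(M):=\limsup_{X\to\infty}\cN(\delta_M,X)/X$ tends to $0$ as $M\to\infty$.
\end{lem}

\begin{proof}[Proof assuming Lemmas \ref{tail}--\ref{bulk}]
By Lemma \ref{tail} the integrand in \eqref{averaging} is $O(t^{1/2})$, which is integrable against $t^{-2}\dd t$. We may therefore take limits with $g$ fixed. For the weight $\delta_M$ the upper limit of the integrand is $O_g(1/M)$ by Lemma \ref{uniformity}. The second claim follows from Fatou's lemma and dominated convergence.

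For the first claim, apply Lemma \ref{bulk} to $\psi(F):=\phi(g^{-1}F)$, which has integral $\frac14$, and then use \eqref{tamagawa}. We have only to check that the forms with a rational root contribute nothing to the limit in Lemma \ref{bulk}. Let $p\geq 5$ with $p\equiv 2\pmods{3}$. For $B\in\Z_p^\times$ we have $\#E_B(\Q_p)[2]=2$. So by \eqref{euler} there are two $k$-soluble orbits in $Y_B(\Q_p)$, and one of them has no root. By \eqref{mass} and Lemma \ref{local}(2), the forms in $Y(\Z_p)$ with no root have measure at least $\frac12\gamma_p(1-p^{-1})$, which exceeds $\frac13\sigma_p$ for large $p$. Imposing a root at $n$ such primes bounds the contribution in question by $O((2/3)^n)$, and $n$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $3\nmid k$, assuming Lemmas \ref{tail}--\ref{bulk}]
Put
$$s(B):=\frac{\#\Sel_2(E_{B^k}/\Q)-1}{\#E_B(\Q)[2]}.$$
We claim that, for every progression $\cP=B_0+m\Z$,
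\begin{equation}\label{claim}
\sum_{B\in\cP\cap XD}s(B)=\frac{X}{m}+o(X).
\end{equation}
Since $s(\kappa^6B)=s(B)$, we may assume that $\cP\subseteq\kappa^6\Z$.

Let $M\geq\max(m,3)$. For $p\leq M$, let $f_p(F):=1/m_p(F)$ if $F$ is $k$-soluble and $B(F)\in B_0+m\Z_p$, and let $f_p(F):=0$ otherwise. By Lemma \ref{local}(1), $\widetilde{f}_p$ is the indicator function of these two conditions on $Y(\Q_p)$. So \eqref{mass} and \eqref{euler} give $\int f_p\,\omega=\gamma_p|m/2|_p$. For $p>M$ let $f_p:=1$. By Lemma \ref{count} and the product formula,
\begin{equation}\label{truncated}
\lim_{X\to\infty}\frac{\cN(f,X)}{X}=\frac1m\prod_{p>M}\frac{\sigma_p}{\gamma_p}.
\end{equation}

On the other hand, \eqref{global} gives
$$\cN(f,X)=\sum_{B\in\cP\cap XD}s_M(B),\qquad s_M(B):=\sum_F\frac{\prod_{p>M}m_p(F)}{\#G(\Q)_F},$$
where $F$ runs over the orbits in $Y_B(\Q)^\nontriv$ which are $k$-soluble at all $p\leq M$. Let $W_M$ be the set of integers divisible by the square of a prime exceeding $M$. By Lemma \ref{local}(1) and (2) we have $s_M(B)\geq s(B)$, with equality unless $B\in W_M$. If $\ell^2\mid B$ for a prime $\ell>M$, then by Lemma \ref{local}(1) and (3) each $F$ in the sum satisfies
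$$\prod_{p>M}m_p(F)\leq 5\,m_\ell^{\deg}(F)\prod_{p\neq\ell}m_p(F).$$
Applying \eqref{global} to the indicator function of degeneracy at $\ell$, we conclude that
\begin{equation}\label{excess}
0\leq\cN(f,X)-\sum_{B\in\cP\cap XD}s(B)\leq\sum_{B\in\cP\cap XD\cap W_M}s_M(B)\leq 5\,\cN(\delta_M,X).
\end{equation}
Letting $X\to\infty$ and then $M\to\infty$ in \eqref{truncated} and \eqref{excess} proves \eqref{claim}.

Summing over dyadic intervals, we see that $s$ has average $2$ on every nonempty periodic set. Now $\#\Sel_2(E_{B^k}/\Q)=1+s(B)$ unless $B$ is a cube, in which case it is $1+2s(B)$. The cubes lie in periodic sets of arbitrarily small density, so their contribution is negligible. Hence the Selmer average is $3$ on every nonempty periodic set. Enclosing $\cB$ in periodic sets of nearly the same density gives the upper bound in general.

Finally, suppose that $\cB$ is large. For all large $M$ it contains $\cP_M-W_M$, where $\cP_M$ is a periodic set whose density is at least that of $\cB$ minus $1/M$. The last inequality of \eqref{excess} for $\cP=\kappa^6\Z$, rescaled and summed dyadically, shows that
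$$\limsup_{X\to\infty}\frac1X\sum_{B\in W_M:\ 0<|B|\leq X}\#\Sel_2(E_{B^k}/\Q)\ll\frac1M+\eps(M).$$
Letting $M\to\infty$ gives the matching lower bound.
\end{proof}

The same proof applies to $y^2=x^3+rB^k$ for a fixed integer $r\neq 0$, and so to the cubic twist families of \cite[Theorem 1.4]{ABS}. Indeed, this curve is the quadratic twist of $E_{(r^kB)^k}$ by $r^{(1-k^2)/3}$. One multiplies $\Psi$ by this constant and treats the primes dividing $r$ along with $2$ and $3$.

\subsection{The tail and uniformity estimates.}

Identify $v\in\Z^4$ with the binary cubic $v_0x^3+v_1x^2y+v_2xy^2+v_3y^3$. To $F\in V(\Z)$ attach the element $\widehat{F}\in\bigwedge^2\Z^4$ with coordinates
$$(P_{01},P_{02},P_{03},P_{12},P_{13},P_{23}):=(6a,\ 3b,\ c,\ 3c,\ 3d,\ 6e).$$
Then $P_{01}P_{23}-P_{02}P_{13}+P_{03}P_{12}=3I(F)$, so $\widehat{F}$ is decomposable when $I(F)=0$. For a wedge $v\wedge w$ we have $P_{ij}=v_iw_j-v_jw_i$, and the relation $3P_{03}=P_{12}$ becomes
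$$\langle v,w\rangle:=3v_0w_3-v_1w_2+v_2w_1-3v_3w_0=0.$$
For primitive $v$, let $v^\perp:=\{w\in\Z^4:\langle v,w\rangle=0\}$ and $\Lambda_v:=v\wedge v^\perp$.

Let $\|v\|_t$ be the Euclidean length of $(t^{3/2}v_0,\ t^{1/2}v_1,\ t^{-1/2}v_2,\ t^{-3/2}v_3)$, and give $\bigwedge^2\R^4$ the induced Euclidean norm. Then $\Z^4$ has covolume $1$ and $\|\widehat{F}\|_t\asymp\|F\|_t$. All implied constants in this subsection are absolute.

\begin{lem}\label{lines}
Let $N,t>0$, and let $S$ be the set of primitive $F\in Y(\Z)$ with $\|F\|_t\leq N$.
\begin{enumerate}
\item For each $F\in S$ there is a primitive $v$ with $\|v\|_t\ll N^{1/2}$ and $\widehat{F}\in\Lambda_v$.
\item $\Lambda_v$ is a saturated sublattice of $\bigwedge^2\Z^4$ of rank two. A sublattice of index $n$ in $\Lambda_v$ contains $\widehat{F}$ for $O\left(1+N^2/(n\|v\|_t^2)\right)$ forms $F\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
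(1) The integral points of the plane defined by $\widehat{F}$ form a lattice, and $\widehat{F}$ is a nonzero integer multiple of the wedge of a basis. So this lattice has covolume $O(N)$. Let $v$ be a shortest nonzero vector in it. Then $v$ is primitive, $\|v\|_t\ll N^{1/2}$ by Minkowski's theorem, and $\widehat{F}=v\wedge w$ with $w\in\Z^4$. Necessarily $w\in v^\perp$.

(2) The linear form $\langle v,\cdot\rangle$ has content $1$ or $3$ and dual norm $\asymp\|v\|_t$. So $v^\perp$ has covolume $\asymp\|v\|_t$. Extend $v$ to a basis $v,w,w'$ of $v^\perp$, which in turn extends to a basis of $\Z^4$. Then $v\wedge w$ and $v\wedge w'$ form a basis of $\Lambda_v$, so $\Lambda_v$ is saturated. The projection of $v^\perp$ orthogonal to $v$ has covolume $\asymp 1$, and wedging with $v$ multiplies its lengths by $\|v\|_t$. Hence $\Lambda_v$ has covolume $\asymp\|v\|_t^2$.

Now consider the points of the sublattice in a disc of radius $O(N)$ about $0$. If they are collinear, they account for at most two primitive forms. If not, their number is at most a constant times the area of the disc divided by the covolume.
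\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
Since $\sum_n n^{-3}$ converges, it suffices to count primitive forms. The condition $a\neq 0$ forces $t^2\leq N$. It also forces $(v_0,v_1)\neq(0,0)$ in Lemma \ref{lines}(1), so that $\|v\|_t\gg t^{1/2}$. For $R\gg t^{1/2}$, the number of $v$ with $\|v\|_t\asymp R$ is
$$\ll(1+Rt^{-3/2})\cdot Rt^{-1/2}\cdot Rt^{1/2}\cdot Rt^{3/2}=R^4+R^3t^{3/2}.$$
Each accounts for $O(N^2/R^2)$ forms. Summing over dyadic $R\ll N^{1/2}$ gives $O(N^3+N^{5/2}t^{3/2})$, which is $O(N^3t^{1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{uniformity}]
By Lemma \ref{tail}, there are $O(N^3/M^2)$ forms whose content exceeds $M$. Dividing by a content $n\leq M$ preserves degeneracy at primes $p>M$, and $\sum_n n^{-5/2}$ converges. So it again suffices to count primitive forms. Choose $v$ as in Lemma \ref{lines}(1), with $t=1$.

Suppose that $F\equiv\lambda\ell^4\pmods{p}$, where $\ell=rx+sy$. Comparing coordinates,
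$$\widehat{F}\equiv 6\lambda\cdot(r^4,\ 2r^3s,\ r^2s^2,\ 3r^2s^2,\ 2rs^3,\ s^4)=6\lambda\cdot(x\ell^2)\wedge(y\ell^2)\pmods{p}.$$
This is nonzero modulo $p$, and $v\wedge\widehat{F}=0$. Hence $\ell^2$ divides the nonzero cubic $v\bmod p$. It follows that $p\mid\disc(v)$, and that $v$ and $p$ determine $\ell$ up to scaling. They therefore confine $\widehat{F}\bmod p$ to one line. Since $\Lambda_v$ is saturated, they confine $\widehat{F}$ to one sublattice of index $p$ in $\Lambda_v$.

Consider the $v$ with $R/2\leq\|v\|_1<R$, where $2\leq R\ll N^{1/2}$. We apply Lemma \ref{lines}(2) in three cases, noting that $N^2/R^3\gg 1$.
\begin{itemize}
\item There are $O(R^3)$ vectors with $\disc(v)=0$. Each accounts for $O(N^2/R^2)$ forms.
\item For each prime $M<p\leq R$, there are $O(R^4/p)$ vectors with $p\mid\disc(v)$. Each accounts for $O(N^2/(pR^2))$ forms degenerate at $p$.
\item Each of the $O(R^4)$ vectors with $\disc(v)\neq 0$ has $O(1)$ primes $p>R$ dividing $\disc(v)$, because $\disc(v)\ll R^4$. Each such pair $(v,p)$ accounts for $O(N^2/R^3)$ forms.
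\end{itemize}
The total is $O(N^2R+N^2R^2/M)$. Summing over dyadic $R$ proves the lemma.
\end{proof}

\subsection{Point counting.}

\begin{proof}[Proof of Lemma \ref{bulk}]
The locus $J=0$ on the quadric is closed and of measure zero. So, by passing to majorants and minorants, we may assume that $\psi$ is smooth and that $\prod_pf_p$ is the indicator function $\chi$ of a residue class modulo some $m$. The five sets $\{F(1,r)\neq 0\}$ with $0\leq r\leq 4$ cover $Y(\R)$, and they are $\Gamma$-translates of $\{a\neq 0\}$. By a partition of unity we may thus assume that $a\neq 0$ on the support of $\psi$. Implied constants may depend on $\psi$ and $m$.

Write $\uu:=(b,c,d)$ and $Q(\uu):=3bd-c^2$, so that $I=12ae-Q(\uu)$. The function
$$w(a,\uu):=\frac{1}{|12a|}\,\psi\left(a,\uu,\frac{Q(\uu)}{12a}\right)$$
lies in $C_c^\infty(\R^4)$, and $\int w=\int\psi\,\omega$. Put $\ee(z):=\exp(2\pi iz)$. For fixed $a\neq 0$ and $\uu$, and with $F=(a,\uu,e)$, we have
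\begin{equation}\label{detect}
\sum_{e\in\Z:\ I(F)=0}\chi(F)=\frac{1}{|12a|}\sum_{\theta\in\Q/\Z}\ \Avg_{e\in\Z}\ \chi(F)\,\ee(\theta I(F)).
\end{equation}
Indeed, let $e_0$ represent the class which $\chi$ prescribes for $e$. The average vanishes unless $12am\theta=0$, and then it equals $m^{-1}\chi(a,\uu,e_0)\,\ee(\theta I(a,\uu,e_0))$. The sum over these $\theta$ detects whether $12am$ divides $I(a,\uu,e_0)$.

By \eqref{detect}, the quantity whose limit we seek is $\sum_{\theta\in\Q/\Z}T_\theta$, where
$$T_\theta:=\frac{1}{N^4}\sum_{(a,\uu)\in\Z^4}w\left(\frac aN,\frac{\uu}{N}\right)\Avg_{e\in\Z}\ \chi(F)\,\ee(\theta I(F)).$$
For fixed $\theta$ this is a Riemann sum with a periodic coefficient, so
$$T_\theta\to A(\theta)\int w,\qquad A(\theta):=\Avg_{F\in V(\Z)}\chi(F)\,\ee(\theta I(F)).$$

We claim that $T_\theta\ll q^{-5/2}$ uniformly in $N$, where $q$ is the order of $\theta$. Only those $a$ with $0<|a|\ll N$ and $q\mid 12am$ contribute. There are $O(N/q)$ of them, and none unless $q\ll N$. For each, the coefficient of $w$ is a function of $\uu$ of period $qm$, namely a bounded multiple of $\ee(-\theta Q(\uu))$ restricted to a class modulo $m$. Its Fourier coefficients are combinations of $O(1)$ normalized Gauss sums in three variables. These are $O(q^{-3/2})$: on squaring out, the square of the modulus of such a sum is at most the proportion of $\mathbf{h}\in\Z^3$ with $\theta\,\nabla Q(\mathbf{h})\in\Z^3$. By Poisson summation the sum over $\uu$ is therefore
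$$\ll N^3q^{-3/2}\sum_{\xi\in\Z^3}\left(1+\frac{N|\xi|}{qm}\right)^{-4}\ll N^3q^{-3/2}.$$
This proves the claim, and in the limit it gives $A(\theta)\ll q^{-5/2}$.

There are at most $q$ elements of order $q$. So by dominated convergence
$$\sum_\theta T_\theta\to\int w\cdot\sum_\theta A(\theta).$$
The sum of $A(\theta)$ over the $\theta$ with $n\theta=0$ is $n$ times the density of the $F$ with $\chi(F)=1$ and $n\mid I(F)$. By the Chinese remainder theorem and absolute convergence,
$$\sum_\theta A(\theta)=\prod_p\lim_{i\to\infty}p^i\,\vol\{F\in U_p: p^i\mid I(F)\},$$
where $U_p\subseteq V(\Z_p)$ is the closure of our residue class. The factor at $p$ is $\int_{U_p\cap Y(\Z_p)}\omega$. Away from $F=0$ this is the defining property of $\omega$, and the ball $p^nV(\Z_p)$ contributes $O(p^{-3n})$ to either side by homogeneity. This proves the limit formula. Taking $m=1$ also gives $\sigma_p=\sum_{\theta\in\Z[1/p]/\Z}A(\theta)=1+O(p^{-3/2})$.
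\end{proof}

\section{Proof of Theorem \ref{main} for $k\equiv 0\pmods{3}$.}\label{easy}

We use descent by $2$-isogeny, as in \cite[Proposition X.4.9]{Silverman}. The curve $E:=E_{B^3}$ has the model $y^2=x(x^2-3Bx+3B^2)$, and there is a $2$-isogeny $\pi$ from it to $E':y^2=x(x^2+6Bx-3B^2)$. Let $L_v\subseteq\Q_v^\times/\Q_v^{\times 2}$ be the image of the homomorphism on $E'(\Q_v)$ given by $(x,y)\mapsto x$ and $(0,0)\mapsto-3$. Then $\Sel_\pi(E)$ consists of the classes in $\Q^\times/\Q^{\times 2}$ which lie in every $L_v$. The group $\Sel_{\widehat{\pi}}(E')$ is defined in the same way from the points of $E$. The sequence
$$0\to\{1,-3\}\to\Sel_\pi(E)\to\Sel_2(E/\Q)\to\Sel_{\widehat{\pi}}(E')$$
is exact.

\begin{proof}[Proof of Theorem \ref{main} for $k\equiv 0\pmods{6}$]
Every curve in the family is isomorphic to $E_1$, so take $B=1$. Both isogeny Selmer groups lie in $\{\pm1,\pm3\}$. We have $-1\notin L_3$, because $-z^4+6z^2+3$ is never a square in $\Q_3$. So $\Sel_\pi(E)=\{1,-3\}$. Since $x\geq 0$ on $E(\R)$, the group $\Sel_{\widehat{\pi}}(E')$ has order at most $2$. Thus $\#\Sel_2(E/\Q)\leq 2$, with equality because $E(\Q)[2]\neq 0$.
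\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $k\equiv 3\pmods{6}$]
We must show that the average tends to infinity over the integers of a given sign in a given class modulo $m$.

Let $p\geq 5$. If $v_p(B)$ is even, then $E$ has good reduction and $L_p$ consists of the two unit classes. If $v_p(B)$ is odd, then $L_p$ contains $-3$. When $\sqrt3\in\Q_p$ it also contains $B(-3+2\sqrt3)$, which comes from a $2$-torsion point and has odd valuation. So in this case $\#L_p\geq 2,2,1,4$ for $p\equiv 1,5,7,11\pmods{12}$ respectively.

Let $h_p(B):=1$ if $p\equiv 11\pmods{12}$ and $v_p(B)=1$, let $h_p(B):=-1$ if $p\equiv 7\pmods{12}$ and $p\mid B$, and let $h_p(B):=0$ otherwise. Impose the local conditions on the group generated by $-1$ and the primes dividing $6B$. Each prime $p\geq 5$ dividing $B$ supplies one generator and a condition of index at most $4/\#L_p$. Hence
$$\#\Sel_2(E/\Q)\gg\#\Sel_\pi(E)\gg\prod_{p\mid B,\ p\geq 5}\frac{\#L_p}{2}\geq 2^{\sum_ph_p(B)}.$$

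Fix $z\geq\max(m,2)$. On each class modulo $m\prod_{p\leq z}p^2$ the sum $\sum_{p\leq z}h_p$ is constant. By Mertens's theorem for progressions modulo $12$, the mean of $\sum_{p>z}h_p$ over the $B$ of the given sign in this class with $|B|\leq X$ is $O(1)$ for large $X$, with an absolute implied constant. Applying Jensen's inequality on each class, we find that the lower limit of the Selmer average is
$$\gg_m\prod_{\substack{p\leq z\\ p\equiv 11\pmods{12}}}\left(1+\frac1p-\frac1{p^2}\right)\prod_{\substack{p\leq z\\ p\equiv 7\pmods{12}}}\left(1-\frac1{2p}\right)\gg(\log z)^{1/8}.$$
Now let $z\to\infty$.
\end{proof}

\renewcommand{\refname}{References.}

\end{document}
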